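\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amssymb,times}

\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\square$\medskip}
\def\lto{\longrightarrow}
\def\O{\mathcal O}
\def\F{\mathcal F}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\I{\mathcal I}
\def\dd{\mathfrak d}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Apic}{APic}
\DeclareMathOperator{\Cart}{Cart}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumptions}[Theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\baselineskip=16pt

\title[Divisor classes by lifting generators]
{Divisor classes on singular surfaces by lifting generators}
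\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{AMS 2020 {\em Mathematics Subject Classification}. Primary 14C20; Secondary 14C22, 13C20.}

\begin{abstract}
We give a short proof of the exact sequences of Hartshorne and Polini that compare the Cartier and almost Cartier divisor classes on a surface with those on its normalization. Both sequences come from one step, the lifting of a local generator from the conductor. The proof uses no cohomology and no ample divisor, and it works in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

A non-normal surface $X$ satisfying Serre's condition $S_2$ is obtained from its normalization $S$ by pinching a curve $\Gamma\subset S$ onto a curve $L\subset X$. One therefore expects to read off the divisor classes of $X$ from $S$, $\Gamma$, and $L$. There are two groups to consider: the Picard group $\Pic X$, and the larger group $\Apic X$ of classes of almost Cartier divisors, which may fail to be Cartier at finitely many points.

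Hartshorne \cite[\S 6]{H} determined these groups for the ruled cubic surface. Hartshorne and Polini \cite[4.1]{HP} then found two exact sequences, one for each group, valid for affine or projective surfaces, with $S$ smooth in the case of $\Apic X$. They prove the two sequences by different methods. For $\Pic X$ they identify two quotients of sheaves of units, prove that a higher direct image vanishes, and use the Leray spectral sequence and a ladder of cohomology sequences. For $\Apic X$ they use a moving lemma, reduce to effective divisors, and in the projective case apply Serre's vanishing theorem. Their local formula for $\Apic$ \cite[3.1]{HP} takes a further cohomological computation.

The sequence for $\Pic X$ also follows from the patching theorem of Milnor for projective modules \cite[\S 2]{M}, or from its extension by Ferrand to flat modules \cite[2.2]{F}. In the affine case it is part of the Mayer--Vietoris sequence \cite[I.3.10]{W}. For the union of two planes, Koll\'ar \cite[Example 28]{K} computes the local group by comparing generators along the punctured double line.

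In this paper we obtain both sequences and the local formula from a single construction. It rests on two observations. First, for invertible sheaves the general patching theorem is unnecessary: since $\Gamma$ is the whole inverse image of $L$, {\em any} lift to $S$ of a local generator on $\Gamma$ is a generator over a neighborhood of $L$. Second, the sequence for $\Apic X$ asks for nothing more than this same patching, performed away from the support of a divisor on $\Gamma$. The idea of patching by lifting bases is Milnor's, and Proposition \ref{patch} is a special case of his theorem, which we prove directly. Sections are also lifted from $\Gamma$ to $S$ in \cite{HP}, but globally. We need only local lifts, and so the affine or projective hypothesis disappears together with the vanishing theorem.

In Section 2 we fix the hypotheses and define the maps. Section 3 contains the proof of the exact sequences. In Section 4 we deduce the local formula and carry out the construction at a pinch point.

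\section{Divisors and the conductor}

Schemes are Noetherian and essentially of finite type over an algebraically closed field $k$ of any characteristic. We keep the hypotheses of \cite[4.1]{HP}, except that $X$ need not be affine, projective, or of dimension two.

\begin{Assumptions}\label{A}
The schemes $X$ and $S$ are reduced, Gorenstein in codimension one, and satisfy $S_2$. The morphism $\pi:S\to X$ is finite and dominant. The closed subschemes $L\subset X$ and $\Gamma\subset S$ have pure codimension one and no embedded points. Finally, $\pi$ maps $\Gamma$ to $L$ and induces an isomorphism $\I_L\to\pi_*\I_\Gamma$.
\end{Assumptions}

Over an affine open subset of $X$, then, $\pi$ is given by an inclusion of rings $A\subset B$, and one and the same set $I$ is the ideal of $L$ in $A$ and of $\Gamma$ in $B$. Hence $\Gamma=\pi^{-1}(L)$, the map $\pi$ is an isomorphism over $X-L$, we have $A/I\subset B/I$, and
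\begin{equation}\label{star}
A=\{\,b\in B \mid b \bmod I \mbox{ lies in } A/I\,\}.
\end{equation}

Call an open set {\em big} if its complement has codimension at least two. The map $\pi$ preserves the codimension of points.\footnote{For surfaces this is clear. In general each component of $S$ is finite and birational over a component of $X$, so it follows from the dimension formula and the fact that a catenary local ring satisfying $S_2$ is equidimensional \cite[\S 5.6 and 5.10.9]{EGA}.} So inverse images of big open sets are big, and the generic points of $\Gamma$ are the points over the generic points of $L$. In particular Cartier divisors pull back from $L$ to $\Gamma$.

We use the description of $\Apic X$ by sheaves. Classes of generalized divisors correspond to isomorphism classes of reflexive sheaves of rank one \cite[2.8]{H}, and restriction to a big open set is an equivalence on reflexive sheaves \cite[1.12]{H}. Thus an element of $\Apic X$ is an invertible sheaf on a big open set, two such being identified when they are isomorphic on a smaller big open set. The group law is the tensor product. When $S$ is smooth, an invertible sheaf on a big open subset of $S$ has an invertible extension to $S$ (take the closure of a divisor), unique up to unique isomorphism.

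Let $Y$ be $L$ or $\Gamma$, and write $\Cart Y$ for its group of Cartier divisors. A {\em rational generator} $s$ of an invertible sheaf $\N$ on $Y$ is a choice of generator of the stalk at each generic point. As $Y$ has no embedded points, the ratios of $s$ to local generators of $\N$ are invertible rational functions. They define a Cartier divisor $\dv s$, off whose support $s$ generates $\N$. The divisors $\dv s$ are exactly the divisors $E$ with $\O_Y(E)\cong\N$, the isomorphism taking $1$ to $s$. In particular $\Cart Y\to\Pic Y$ is surjective.

\begin{Definition}\label{phi}
Suppose $S$ is smooth. Represent $\dd\in\Apic X$ by an invertible sheaf $\F$ on a big open set $U$, and let $\M$ be the extension of $\pi^*\F$ to $S$. Choose a rational generator $t$ of $\F|_{L\cap U}$. Since $U$ contains every generic point of $L$, the pullback $\pi^*t$ is a rational generator of $\M|_\Gamma$. We set
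$$\pi^*\dd=\M\in\Pic S,\qquad \varphi(\dd)=\dv(\pi^*t)\in\Cart\Gamma/\pi^*\Cart L.$$
Shrinking $U$ changes nothing, and replacing $t$ by $gt$ adds $\pi^*\dv g$, so these maps are well defined. Taking tensor products shows that they are homomorphisms.
\end{Definition}

\begin{Remark}
For a surface, $\varphi$ is the map of \cite[2.3 and 4.1]{HP}, which is defined there one point at a time. Indeed, our definition commutes with localization. On $\Spec\O_{X,x}$, let $D\in\dd$ be an effective divisor containing no component of $L$, and take $\F=\O(D)$ and $t=1$. Then $\M=\O(\widetilde D)$, where $\widetilde D$ is the closure of $\pi^{-1}(D-L)$, and $\dv(\pi^*t)=\widetilde D\cap\Gamma$. This is the divisor used in \cite{HP}.
\end{Remark}

\section{The exact sequences}

In this section we construct an invertible sheaf from its restrictions to $S$ and $L$. We then apply the construction twice, once on $X$ and once on a big open subset.

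\begin{Proposition}\label{patch}
Under Assumptions \ref{A}, let $\M$ and $\N$ be invertible sheaves on $S$ and $L$, and fix an identification $\M|_\Gamma=\pi^*\N$. Then there is an invertible sheaf $\F$ on $X$ with isomorphisms $\pi^*\F\cong\M$ and $\F|_L\cong\N$ that induce this identification.
\end{Proposition}

\demo
For $V\subset X$ open, call a generator $m$ of $\M$ on $\pi^{-1}V$ {\em good} if $m|_\Gamma=\pi^*n$ for a generator $n$ of $\N$ on $L\cap V$.

Good generators exist near every point $x\in X$. If $x\notin L$, then $\pi$ is an isomorphism near $x$ and any generator will do. If $x\in L$, choose an affine neighborhood $V$ such that $\N$ has a generator $n$ on $L\cap V$. Since $\pi^{-1}V$ is affine, $\pi^*n$ lifts to a section $m$ of $\M$ there. The zero locus $Z$ of $m$ misses $\Gamma=\pi^{-1}(L)$, so the closed subset $\pi(Z)$ of $V$ misses $L$. Thus $m$ is good over the neighborhood $V-\pi(Z)$ of $x$.

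Where two good generators are defined, write $m'=um$ and $n'=vn$ with units $u$ and $v$. Then $u|_\Gamma=\pi^*v$, so by (\ref{star}) both $u$ and $u^{-1}$ lie in $\O_X$, and $u|_L=v$. Hence the subsheaves $\O_V\cdot m$ of $\pi_*\M$ agree on overlaps and form an invertible sheaf $\F$. The rules $m\mapsto m$ and $m\mapsto n$ also agree on overlaps, and they give the two isomorphisms.
\QED

The following is \cite[4.1]{HP} when $X$ is an affine or projective surface.

\begin{Theorem}\label{main}
Under Assumptions \ref{A}, the sequence
\begin{equation}\tag{a}
\Pic X\lto\Pic S\lto\Pic\Gamma/\pi^*\Pic L
\end{equation}
given by pullback and restriction is exact. If $S$ is smooth, so is the sequence
\begin{equation}\tag{b}
\Apic X\lto\Pic S\oplus\Cart\Gamma/\pi^*\Cart L\lto\Pic\Gamma/\pi^*\Pic L\to0,
\end{equation}
whose maps are $\dd\mapsto(\pi^*\dd,\varphi(\dd))$ and $(\M,E)\mapsto\M|_\Gamma\otimes\O_\Gamma(-E)$.
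\end{Theorem}

\demo
(a) If $\M=\pi^*\F$, then $\M|_\Gamma=\pi^*(\F|_L)$. Conversely, if $\M|_\Gamma$ comes from $L$, then $\M$ comes from $X$ by Proposition \ref{patch}.

(b) The second map is surjective because $\Cart\Gamma\to\Pic\Gamma$ is. The composition is zero because $\varphi(\dd)$ is represented by the divisor of a rational generator of $(\pi^*\dd)|_\Gamma$.

Suppose that $(\M,E)$ maps to zero, so that $\M|_\Gamma\cong\O_\Gamma(E+\pi^*C)$ for some $C\in\Cart L$. Then $E+\pi^*C=\dv s$ for a rational generator $s$ of $\M|_\Gamma$. The support of $\dv s$ contains no generic point of $\Gamma$, so the open set
$$U=X-\pi(\Supp\dv s)$$
is big. Over $U$ the section $s$ generates $\M|_\Gamma$, and so identifies it with $\pi^*\O_L$. Apply Proposition \ref{patch} over $U$ with $\N=\O_{L\cap U}$. We obtain an invertible sheaf $\F$ on $U$, an isomorphism $\pi^*\F\cong\M|_{\pi^{-1}U}$, and a generator $t$ of $\F|_{L\cap U}$ with $\pi^*t=s$. By Definition \ref{phi} the class of $\F$ maps to $(\M,\dv s)$, which equals $(\M,E)$ modulo $\pi^*\Cart L$.
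\QED

\begin{Remark}
Smoothness served only to extend $\pi^*\F$ to an invertible sheaf on $S$ in Definition \ref{phi}. For arbitrary $S$, let $G\subset\Apic X$ consist of the classes for which such an extension exists. The extension is still unique, and the sheaf constructed in the proof of (b) lies in $G$. So (b) holds with $G$ in place of $\Apic X$, as in \cite[4.4]{HP}.
\end{Remark}

\section{The local isomorphism and an example}

The same construction tells us which almost Cartier classes are Cartier. With this, the local formula becomes a consequence of the global one.

\begin{Proposition}\label{kernel}
Under Assumptions \ref{A}, if $S$ is smooth, the kernel of $\varphi$ is $\Pic X$. Hence the first maps of the two sequences in Theorem \ref{main} have the same kernel.
\end{Proposition}

\demo
We use the notation of Definition \ref{phi}. If $\F$ is invertible on all of $X$, then $\dv(\pi^*t)=\pi^*\dv t$, so $\varphi(\dd)=0$.

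Conversely, suppose $\dv(\pi^*t)=\pi^*C$ with $C\in\Cart L$. Identify $\M|_\Gamma$ with $\pi^*\O_L(C)$ so that $\pi^*t$ corresponds to $1$, and let $\F'\subset\pi_*\M$ be the invertible sheaf on $X$ spanned by the good generators. Shrink $U$ to a big open set that misses $\Supp C$ and on which $t$ generates $\F|_{L\cap U}$. Near each point of $U$ the sheaf $\F$ has a generator $e$ restricting to $t$, and $\pi^*e$ is good. So the natural map $\F\to(\pi_*\M)|_U$ is an isomorphism onto $\F'|_U$, and $\dd\in\Pic X$.
\QED

For local rings of dimension two, the next statement is \cite[3.1]{HP}.

\begin{Corollary}\label{local}
Under Assumptions \ref{A}, if $X$ is the spectrum of a local ring and $S$ is smooth, then
$\varphi:\Apic X\to\Cart\Gamma/\pi^*\Cart L$
is an isomorphism.
\end{Corollary}

\demo
The schemes $X$, $S$, and $\Gamma$ are spectra of semi-local rings, so their Picard groups vanish. Thus $\varphi$ is surjective by Theorem \ref{main}(b) and injective by Proposition \ref{kernel}.
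\QED

\begin{Example}[A pinch point]
Let $X$ be the affine surface $y^2=x^2z$, with origin $P$. Its normalization is $S=\Spec k[x,u]$, where $y=xu$ and $z=u^2$, and the conductor defines $\Gamma=\Spec k[u]$ and $L=\Spec k[u^2]$. By Corollary \ref{local}, the group $\Apic(\Spec\O_{X,P})$ is $\mathbb Z/2\mathbb Z$, and its generator corresponds to $\dv u\in\Cart\Gamma$.

To find this class, follow the proof of Theorem \ref{main}(b) with $\M=\O_S$ and $s=u$. The set $U=X-\{P\}$ is covered by $z\neq0$ and $x\ne0$, over which $u$ and $x$, respectively, are good generators. Since $x=(y/z)u$ on the first set and $u=(y/x^2)x$ on the second, $\F$ is the restriction to $U$ of the fractional ideal $(u,x)$. Multiplying by $u$ gives $(z,y)$, the ideal of a line through the pinch point.
\end{Example}

\end{document}
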